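\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title[Cutoff with few exceptional eigenvalues]{Cutoff on graphs with few\\ non-Ramanujan eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\IR}{\mathbb R}
\newcommand{\IE}{\mathbb E}
\newcommand{\IP}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\sA}{\mathsf A}
\newcommand{\ve}{\varepsilon}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}
\begin{abstract}
Lubetzky and Peres proved that the simple random walk on asymptotically
Ramanujan graphs has cutoff at the earliest possible time, and Ozawa
reproved this by an entropy argument. We show that the conclusion holds,
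from every starting point, on expanders $G$ with $o(\log|G|)$ eigenvalues
above the Ramanujan bound and any number of eigenvalues below its negative.
Nothing is assumed about eigenvectors, symmetry or short cycles.
The number $o(\log|G|)$ is optimal: cutoff can fail with $\ve\log|G|$
exceptional eigenvalues, all within $\ve$ of the bound. The proof rests on
a trace inequality which limits the delay that each eigenvalue can cause.
\end{abstract}
\maketitle

\section{Introduction}
Let $d\geq3$ be fixed and let $G$ be a finite simple connected $d$-regular
graph, possibly bipartite. We write $P$ for the transition matrix of the
simple random walk $(X^t)_t$ on $G$ and
$1=\lambda_1>\lambda_2\geq\cdots\geq\lambda_{|G|}\geq-1$ for its eigenvalues.
The walk starts at an arbitrary vertex $X^0$, its law at time $t$ is $\mu^t$,
and $\pi$ is the uniform distribution. For $\alpha\in(0,1)$ put
\begin{equation}
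T^{\mix}(\alpha):=\min\{t:\|\mu^t-\pi\|_{\tv}<\alpha\}.
\end{equation}
To allow for periodicity, we also define $\bar T^{\mix}(\alpha)$ by the same
formula with $\bar\mu^t:=\frac12(\mu^t+\mu^{t+1})$ in place of $\mu^t$.

In a family $\cG=\{G\}$, limits are taken as $|G|\to\infty$. Following
\cite{ozawa}, we say that $\cG$ \emph{exhibits cutoff} if
$T^{\mix}_G(\alpha)/T^{\mix}_G(\alpha')\to1$ for all $\alpha,\alpha'$ and all
choices of starting points. It is an \emph{expander family} if
$\rho_G:=\max\{\lambda_2,-\lambda_{|G|}\}$ stays away from $1$. The spectral
radius and the asymptotic entropy of the $d$-regular tree are
\begin{equation}
\rho_d:=\frac{2\sqrt{d-1}}{d}\quad\text{and}\quad
h_d:=\frac{d-2}{d}\log(d-1).
\end{equation}
No $d$-regular graph mixes before time $(1-o(1))h_d^{-1}\log|G|$.
Lubetzky and Peres (\cite{lp}) proved that \emph{asymptotically Ramanujan}
families, those with $\rho_G\to\rho_d$, exhibit cutoff at this time. Other
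proofs were found by Hermon (\cite{hermon}, under a restriction on short
cycles), by Bordenave and Lacoin (\cite{bl}), and by Ozawa (\cite{ozawa}).
Altschuler (\cite{altschuler}) has recently obtained cutoff from a
combinatorial hypothesis, long-range expansion.

How many eigenvalues may violate the Ramanujan bound? The $\ell_2$ method
tolerates $|G|^{o(1)}$ of them (\cite{lp}), and polynomially many under a
Sarnak--Xue density hypothesis (\cite{bl,gk}). However, it needs the
exceptional eigenvectors to be small at the starting point, as they are on
transitive graphs or at most vertices of a general graph. Here we answer the
question for arbitrary graphs and arbitrary starting points.

\begin{thm}\label{main}
Let $\cG$ be a family such that, for every $\ve>0$,
\begin{equation}\label{eq:hyp}
\sum_{j\geq2,\ \lambda_j>\rho_d+\ve}\frac{1}{1-\lambda_j}=o(\log|G|).
\end{equation}
Then, for every $\alpha\in(0,1)$ and every choice of starting points,
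\begin{equation}
\lim_{G\in\cG,\,|G|\to\infty}\frac{\bar T^{\mix}_G(\alpha)}{\log|G|}=\frac1{h_d}.
\end{equation}
The same holds for $T^{\mix}_G$ if and only if
$(1+\lambda_{|G|})\log|G|\to\infty$. In particular, an expander family
exhibits cutoff at time $h_d^{-1}\log|G|$ as soon as, for every $\ve>0$,
only $o(\log|G|)$ eigenvalues exceed $\rho_d+\ve$.
\end{thm}

This contains the theorem of \cite{lp,ozawa}, where the sum (\ref{eq:hyp})
is eventually empty. We prove it in a quantitative form
(Theorem~\ref{quant}): an eigenvalue $\lambda>\rho_d$ delays mixing by
$O(\sqrt{\lambda-\rho_d}/(1-\lambda))$ steps, and the delays at worst add up.
This also extends the Gaussian profile of \cite{lp} to expanders with
$o(\sqrt{\log|G|})$ eigenvalues above $\rho_d$.

The threshold in Theorem~\ref{main} cannot be improved, even if the
exceptional eigenvalues are very close to $\pm\rho_d$. In particular, the
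results allowing $|G|^{o(1)}$ exceptions do not extend to all starting points.

\begin{thm}\label{sharp}
For every $\ve>0$ there is an expander family $\cG$ with the following
properties.
\begin{enumerate}
\item One has $\rho_G\le\rho_d+\ve$, and all but at most $\ve\log|G|$
eigenvalues satisfy $|\lambda_j|\le\rho_d+o(1)$.
\item There are $\alpha,\eta>0$ and starting points for which
\[
T^{\mix}_G(1-\alpha)=(1+o(1))\frac{\log|G|}{h_d}
\quad\text{and}\quad
T^{\mix}_G(\alpha)\geq(1+\eta)\frac{\log|G|}{h_d}.
\]
\end{enumerate}
Thus $\cG$ does not exhibit cutoff.
\end{thm}

Ozawa's proof tests $P$ on the vector $(\mu^t)^{1/2}$, so that a slow gain
of entropy produces one large eigenvalue. We need to produce about $\log|G|$
of them. For this we replace $\mu^t$ by a Green function $u$ and test $P$ on
all the vectors $u^{1/2}\psi(\log u)$. This gives a one-dimensional spectral
problem for $\psi$, to which a trace inequality applies.

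We write $n:=|G|$, $q:=d-1$ and $v:=(d-2)/d$, so that $h_d=v\log q$.
Functions are real-valued, and $c,C$ denote positive constants that depend
only on $d$.

\section{Entropy and exit times}
Define $h\colon(0,1]\to[0,\infty)$ by
\begin{equation}
h(1/\cosh b):=2b\tanh b\qquad(b\geq0).
\end{equation}
Taking $e^{2b}=q$ gives $h(\rho_d)=h_d$. This function appears in the sharp
inequality between entropy and spectral radius on groups due to Gou\"ezel,
Math\'eus and Maucourant (\cite{gmm}). At $\lambda=1/\cosh b$ one has
\begin{align}
h'(\lambda)&=-2\Bigl(\cosh b+\frac{b}{\sinh b}\Bigr),\\
h''(\lambda)&=2\cosh^2b\,\Bigl(1-\frac{b\cosh b-\sinh b}{\sinh^3b}\Bigr)\geq\frac43.
\end{align}
Here we used $b\cosh b-\sinh b\le\frac13\sinh^3b$, which follows by
differentiation. Consequently $4\le-h'\le C$ on $[\rho_d,1]$, and
$h(\lambda)\geq4(1-\lambda)$.

The first lemma will be applied to each edge of the graph. For a compact
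interval $I$, let $m_I$ be the uniform probability measure on $I$, which is
a point mass if $I$ is a point.

\begin{lem}\label{edge}
There is $K\geq1$, depending only on $d$, such that for every
$\lambda\in[\rho_d,1)$, every interval $I=[\xi_-,\xi_+]$ of length $2b\geq0$
and every $\psi\in H^1(\IR)$, the values $\psi_\pm:=\psi(\xi_\pm)$ satisfy
\begin{multline}\label{eq:edge}
\lambda\frac{\psi_+^2+\psi_-^2}{2}-\frac{\psi_+\psi_-}{\cosh b}\\
\le\frac1{|h'(\lambda)|}\Bigl(\tanh b\int_I(\psi^2+K\psi'^2)\,d\xi
-h(\lambda)\int\psi^2\,dm_I\Bigr).
\end{multline}
\end{lem}
\begin{proof}
Put $r:=1/\cosh b$, $\kappa:=1/|h'(\lambda)|\geq c$ and
\[
D:=\kappa(h(r)-h(\lambda))-(\lambda-r).
\]
Since $h''\geq4/3$, we have $D\geq c(\lambda-r)^2$. This settles the case
$b=0$. For large $b$ we also have $D\geq\kappa(2b\tanh b-h_d)-1\geq cb$.
Hence $D\geq c(1+b)(\lambda-r)^2$ in all cases.

We may assume $I=[-b,b]$ with $b>0$. Put $S:=\frac12(\psi_+^2+\psi_-^2)$,
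$S_0:=\int\psi^2\,dm_I$ and $S_1:=\int\psi'^2\,dm_I$. Then
\[
|S-S_0|=\Bigl|\int\xi\,(\psi^2)'\,dm_I\Bigr|\le2b\sqrt{S_0S_1}
\quad\text{and}\quad(\psi_+-\psi_-)^2\le4b^2S_1.
\]
The left side of (\ref{eq:edge}) equals
$(\lambda-r)S+\frac r2(\psi_+-\psi_-)^2$, so it is at most
\begin{multline*}
(\lambda-r)S_0+2b|\lambda-r|\sqrt{S_0S_1}+2rb^2S_1\\
\le(\lambda-r+D)S_0+\Bigl(\frac{Cb^2}{1+b}+2rb^2\Bigr)S_1.
\end{multline*}
Both $b^2/(1+b)$ and $rb^2$ are at most $b\tanh b=h(r)/2$. For large $K$ the
last expression is therefore at most
$\kappa(h(r)-h(\lambda))S_0+\kappa Kh(r)S_1$, which is the right side of
(\ref{eq:edge}).
\end{proof}

Let $\cH$ be the space $H^1(\IR)$ with the norm
$\|\psi\|_{\cH}^2:=\int(\psi^2+K\psi'^2)\,d\xi$. The next lemma is modeled on
the classical lower bound $\sum_j|E_j|^{1/2}\geq\frac14\int V$ for the
negative eigenvalues of $-d^2/d\xi^2-V$ (see \cite{schmincke}). It is
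essential that the coefficient of $L$ is exactly $1$.

\begin{lem}\label{sumrule}
Let $m$ be a finite positive measure on a compact interval of length $L$,
and let $\sigma_1\geq\sigma_2\geq\cdots$ be the eigenvalues of the quadratic
form $\int\psi^2\,dm$ on $\cH$. Then
\begin{equation}
m(\IR)\le L+\sqrt K\Bigl(8+4\sum_{\sigma_j>1}\sqrt{\sigma_j(\sigma_j-1)}\Bigr).
\end{equation}
\end{lem}
\begin{proof}
Dividing both the variable and the measure by $\sqrt K$, we may assume $K=1$.
Then $\cH$ has the reproducing kernel $k_\xi=\frac12e^{-|\,\cdot\,-\xi|}$, and
the form is given by the operator $\int\ip{\,\cdot\,,k_\xi}k_\xi\,dm(\xi)$.
Its trace is $\sum_j\sigma_j=m(\IR)/2$. Since $\xi\mapsto k_\xi$ is norm
continuous, we may assume by approximation that
$m=\sum_{i=1}^Nm_i\delta_{\xi_i}$, with $m_i>0$ and $\xi_1<\cdots<\xi_N$.

The nonzero $\sigma_j$ are now the eigenvalues of the Gram matrix
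$M_{il}:=\frac12\sqrt{m_im_l}\,e^{-|\xi_i-\xi_l|}$. This is the covariance
matrix of a Gaussian Markov chain, so $M^{-1}$ is tridiagonal. By Cramer's
rule, the $(1,N)$ entry of $(sM^{-1}-1)^{-1}=M(s-M)^{-1}$ is a constant
multiple of $s^{N-1}/\det(s-M)$. Letting $s\to\infty$ shows that the constant
is $M_{1N}$. Expand the same entry in an orthonormal eigenbasis $(e_j)$ and
divide by $\sqrt{M_{11}M_{NN}}$. This gives
\begin{equation}\label{eq:corner}
\frac{e^{-(\xi_N-\xi_1)}}{s\prod_j(1-\sigma_j/s)}
=\sum_j\frac{c_j}{s-\sigma_j}=:R(s),
\qquad c_j:=\frac{\sigma_je_j(1)e_j(N)}{\sqrt{M_{11}M_{NN}}},
\end{equation}
and $\sum_j|c_j|\le1$ by the Cauchy--Schwarz inequality.

When all $c_j$ are nonnegative, Boole's identity (see \cite{loomis}) says
that $\{s\in\IR:|R(s)|>y\}$ has length $2\sum_jc_j/y$. Separating the two
signs, we see that in our case its length is at most $4/y$. Consider the
probability measure
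\[
d\nu(s):=\frac2\pi\sqrt{\frac{s}{1-s}}\,ds\quad\text{on }(0,1).
\]
It gives mass at most $2\sqrt{l}$ to any set of length $l$. Hence
$\int\log|R|\,d\nu\le\int_1^\infty4y^{-3/2}\,dy=8$, and (\ref{eq:corner})
yields
\[
-\sum_jU(\sigma_j)\le L+8,\quad\text{where }
U(\sigma):=\int\log|1-\sigma/s|\,d\nu(s).
\]
The Cauchy transform of $\nu$ is
$\int(z-s)^{-1}d\nu(s)=2\sqrt{z/(z-1)}-2$, whose boundary values on $(0,1)$
have real part $-2$. Since $U(0)=0$, we get $U(\sigma)=-2\sigma$ on $[0,1]$,
while for $\sigma>1$
\[
U(\sigma)+2\sigma=2\int_1^\sigma\sqrt{\frac{z}{z-1}}\,dz
\le4\sqrt{\sigma(\sigma-1)}.
\]
As $2\sum_j\sigma_j=m(\IR)$, the lemma follows.
\end{proof}

For $A\subsetneq G$, let $\tau_A:=\min\{t:X^t\notin A\}$ and let $P_A$ be the
compression of $P$ to $\ell_2A$. Put $\rho_d':=(1+\rho_d)/2$.

\begin{thm}\label{exit}
Let $X^0\in A\subsetneq G$ and let $\beta_1\geq\beta_2\geq\cdots$ be the
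eigenvalues of $P_A$. For every $\theta\in[\rho_d,\rho_d']$,
\begin{equation}
\IE\tau_A\le\frac{\log|A|}{h(\theta)}+\frac{C}{1-\beta_1}
+C\sum_{j\geq2,\ \beta_j>\theta}\frac{\sqrt{\beta_j-\theta}}{1-\beta_j}.
\end{equation}
\end{thm}
\begin{proof}
Put $\Lambda:=(1-\beta_1)^{-1}\geq1$. Let $g:=(1-P_A)^{-1}\delta_{X^0}$ be the
Green function, extended by zero outside $A$, and put $u:=g+1/|A|$. Then
$\IE\tau_A=\sum_yg(y)$ and $0\le g\le g(X^0)\le\Lambda$. So $\log u$ takes its
values in the interval $J:=[-\log|A|,\log u(X^0)]$, whose length is at most
$\log|A|+\log(2\Lambda)$.

For each edge $e=yz$ with at least one end in $A$, labeled so that
$u(y)\geq u(z)$, let $I_e:=[\log u(z),\log u(y)]$, let $2b_e$ be its length,
and put
\[
w_e:=\frac{u(y)+u(z)}d,\qquad i_e:=\frac{u(y)-u(z)}d=w_e\tanh b_e.
\]
If $\xi$ is interior to $J$, the set $\{u>e^\xi\}$ lies in $A$ and contains
$X^0$. Summing $(1-P)u=\delta_{X^0}$ over this set, we obtain
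\begin{equation}\label{eq:flux}
\sum_ei_e1_{I_e}=1_J\quad\text{almost everywhere.}
\end{equation}
Define $m:=\sum_ew_em_{I_e}$. This is a measure on $J$ with
$m(\IR)\geq\IE\tau_A$. Let $\sigma_1\geq\sigma_2\geq\cdots$ be the eigenvalues
of $\int\psi^2\,dm$ on $\cH$.

Suppose that $\psi\in\cH$ vanishes at both ends of $J$. Then
$f:=u^{1/2}\psi(\log u)$ is supported in $A$. If $\psi_\pm$ are the values of
$\psi$ at the ends of $I_e$, then
\[
\frac{f(y)^2+f(z)^2}d=w_e\frac{\psi_+^2+\psi_-^2}2+i_e\frac{\psi_+^2-\psi_-^2}2,
\qquad\frac{2f(y)f(z)}d=w_e\frac{\psi_+\psi_-}{\cosh b_e}.
\]
The two left sides sum over $e$ to $\|f\|_2^2$ and $\ip{P_Af,f}$. By
(\ref{eq:flux}), the terms with $i_e$ sum to $\frac12\int_J(\psi^2)'=0$.
Multiplying (\ref{eq:edge}) by $w_e$, summing, and using (\ref{eq:flux})
again, we find for $\lambda\in[\rho_d,1)$ that
\begin{equation}
\ip{(\lambda-P_A)f,f}\le\frac1{|h'(\lambda)|}
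\Bigl(\|\psi\|_{\cH}^2-h(\lambda)\int\psi^2\,dm\Bigr).
\end{equation}
If $\sigma_{j+2}>1/h(\lambda)$, the right side is negative definite on a
$j$-dimensional space of such $\psi$. Then $\psi\mapsto f$ is injective on
that space, and $\beta_j>\lambda$ by the min-max principle. With the
convention $\beta_j=-1$ for $j>|A|$, this proves
\begin{equation}\label{eq:compare}
\sigma_{j+2}\le1/h(\max\{\beta_j,\theta\})\qquad(j\geq1).
\end{equation}

We next show that $\sigma_1\le C\Lambda$. For $\gamma>0$, the function
$g_\gamma:=\min\{g,\gamma\}$ satisfies
\[
\Lambda^{-1}\|g_\gamma\|_2^2\le\ip{(1-P)g_\gamma,g_\gamma}
\le\ip{(1-P)g,g_\gamma}\le\gamma.
\]
Thus $|\{g\geq\gamma\}|\le\Lambda/\gamma$, and so
$|\{y\in A:u(y)\geq\gamma\}|\le2\Lambda/\gamma$. Fix an interval
$[\xi,\xi+1]$. If $b_e<1$ and $I_e$ meets it, then $I_e\subset[\xi-2,\xi+3]$.
There are at most $2d\Lambda e^{2-\xi}$ such edges, and each has
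$w_e\le2e^{\xi+3}/d$. If $b_e\geq1$, then $w_em_{I_e}$ has density at most
$i_e1_{I_e}$, so by (\ref{eq:flux}) these edges contribute mass at most $1$.
Hence $m([\xi,\xi+1])\le C\Lambda$, and
\[
\int\psi^2\,dm\le C\Lambda\sum_{k\in\mathbb Z}\sup_{[k,k+1]}\psi^2
\le C\Lambda\|\psi\|_{\cH}^2.
\]

Finally, apply Lemma~\ref{sumrule} to $h(\theta)m$. We bound the first three
eigenvalues by $C\Lambda$ and the others by (\ref{eq:compare}), and get
\[
h(\theta)\,\IE\tau_A\le\log|A|+C\Lambda+C\sum_{j\geq2,\ \beta_j>\theta}
\frac{\sqrt{h(\theta)(h(\theta)-h(\beta_j))}}{h(\beta_j)}.
\]
Since $c\le h(\theta)\le C$ and $4\le-h'\le C$ on $[\rho_d,1]$, this gives
the assertion.
\end{proof}

We measure the failure of the Ramanujan bound by the quantity
\begin{equation}
\Delta:=1+\min_{\theta\in[\rho_d,\rho_d']}\Bigl((\theta-\rho_d)\log n
+\sum_{j\geq2,\ \lambda_j>\theta}\frac{\sqrt{\lambda_j-\theta}}{1-\lambda_j}\Bigr).
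\end{equation}
Note that $(1-\lambda_2)^{-1}\le C\Delta$, because either
$\lambda_2\le(1+\rho_d')/2$ or $\lambda_2-\theta\geq c$.

\begin{cor}\label{exitcor}
If $|A|\le n/2$, then $\IE\tau_A\le h_d^{-1}\log n+C\Delta$.
\end{cor}
\begin{proof}
For $f$ supported in $A$, one has
\[
\ip{(1-P)f,f}\geq(1-\lambda_2)\bigl(\|f\|_2^2-\ip{f,1}^2/n\bigr)
\geq\tfrac12(1-\lambda_2)\|f\|_2^2.
\]
So $1-\beta_1\geq(1-\lambda_2)/2$. Also $\beta_j\le\lambda_j$ by interlacing,
and $1/h(\theta)\le1/h_d+C(\theta-\rho_d)$. Now use Theorem~\ref{exit}.
\end{proof}

\section{Proof of Theorem~\ref{main}}
Lift the walk to the simple random walk $(\tilde X^t)_t$ on the covering
tree, and let $|\tilde X^t|$ be its distance from the starting point. We pass
from exit times to mixing times by the method of Basu, Hermon and Peres
(\cite{bhp}), which is also used in \cite{hermon}. It relies on Starr's
maximal inequality (\cite{starr}): every function $\phi$ on $G$ satisfies
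\begin{equation}\label{eq:starr}
\bigl\|\sup_{k\geq0}|P^{2k}\phi|\bigr\|_{L^2(\pi)}\le2\|\phi\|_{L^2(\pi)}.
\end{equation}

\begin{thm}\label{quant}
For every starting point and all integers $t\geq0$ and $s\geq1$,
\begin{align}
\|\bar\mu^{t}-\pi\|_{\tv}&\geq\IP(|\tilde X^t|<\log_qn-s)-Cq^{-s},\label{eq:lower}\\
\|\bar\mu^{t+2s}-\pi\|_{\tv}&\le\IP(|\tilde X^t|<\log_qn)+C\Delta/s.\label{eq:upper}
\end{align}
If $G$ is not bipartite, the same holds for $\mu$ in place of $\bar\mu$, with
$\Delta$ replaced by $\Delta+(1+\lambda_n)^{-1}$.
\end{thm}
\begin{proof}
A ball of radius $r$ has at most $3q^r$ vertices. Testing on the ball of
radius $\log_qn-s+1$ around $X^0$ gives (\ref{eq:lower}).

For (\ref{eq:upper}), fix $B\subset G$ and put
\[
\phi:=\tfrac12(1+P)(1_B-\pi(B)),\qquad\phi^*:=\sup_{k\geq s}|P^k\phi|.
\]
Apply (\ref{eq:starr}) to $P^s\phi$ and $P^{s+1}\phi$. Since
$x^s(1-x)\le1/s$ on $[0,1]$, we get
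\begin{equation}\label{eq:max}
\|\phi^*\|_{L^2(\pi)}\le4\max_{j\geq2}|\lambda_j|^s\frac{1+\lambda_j}2
\le\frac{C\Delta}{s}.
\end{equation}
The set $A_0:=\{\phi^*>2\|\phi^*\|_{L^2(\pi)}\}$ has at most $n/4$ elements.
Put $R:=\lfloor\log_qn\rfloor-3$, and let $A$ be the union of $A_0$ and the
set of vertices at distance less than $R$ from $X^0$. Then $|A|\le n/2$ and
\[
\tau_A\geq\tau_0:=\min\{t:|\tilde X^t|\geq R\}.
\]
The process $|\tilde X^t|$ has drift $v$ except at $0$, where it spends
expected time at most $2$. Therefore
$\IE\tau_0\geq R/v-C\geq h_d^{-1}\log n-C$. By Corollary~\ref{exitcor}, the
nonnegative variable $\tau_A-\tau_0$ has mean at most $C\Delta$, and so
\[
\IP(\tau_A>t+s)\le\IP(\tau_0>t)+C\Delta/s
\le\IP(|\tilde X^t|<\log_qn)+C\Delta/s.
\]
Since $|\phi|\le1$ and $X^{\tau_A}\notin A_0$, the strong Markov property
gives
\[
|\bar\mu^{t+2s}(B)-\pi(B)|=|\IE\phi(X^{t+2s})|
\le\IP(\tau_A>t+s)+2\|\phi^*\|_{L^2(\pi)}.
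\]
This proves (\ref{eq:upper}). For $\mu$, take $\phi:=1_B-\pi(B)$ instead.
The bound in (\ref{eq:max}) then becomes
$4\rho_G^s\le C(\Delta+(1+\lambda_n)^{-1})/s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Taking $\theta=\rho_d+\ve$ with $\ve$ small, we see that (\ref{eq:hyp})
implies $\Delta=o(\log n)$. Choose $s=o(\log n)$ with $\Delta/s\to0$. As
$|\tilde X^t|/t\to v$ in probability, Theorem~\ref{quant} gives the assertion
on $\bar T^{\mix}$. It gives the one on $T^{\mix}$ in the same way when
$(1+\lambda_n)^{-1}=o(\log n)$.

Conversely, evaluating an eigenvector where its modulus is largest shows that
$|\lambda_n|^t\le2\max_{X^0}\|\mu^t-\pi\|_{\tv}$. If the right side tends to
$0$ at $t=\lceil2h_d^{-1}\log n\rceil$, then $(1+\lambda_n)\log n\to\infty$.
\end{proof}

The same argument has two further consequences.

\begin{cor}
Suppose that an expander family has $\Delta=o(\sqrt{\log n})$, as is the case
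if only $o(\sqrt{\log n})$ eigenvalues exceed $\rho_d$. Let $a\in\IR$ and
$t=\lfloor h_d^{-1}\log n+a\sqrt{\log_qn}\rfloor$. Then, uniformly in the
starting point,
\begin{equation}
\|\mu^t-\pi\|_{\tv}\to
\IP\Bigl(\mathcal N(0,1)>\frac{(d-2)^{3/2}}{2\sqrt{d(d-1)}}\,a\Bigr).
\end{equation}
\end{cor}
\begin{proof}
In Theorem~\ref{quant}, take $s=o(\sqrt{\log n})$ with $\Delta/s\to0$, and use
that $(|\tilde X^t|-vt)/(\rho_d\sqrt t)$ is asymptotically standard normal.
\end{proof}

\begin{cor}\label{small}
Suppose that an expander family has the following property for every $\ve>0$:
uniformly over $A\subset G$ with $|A|\le n^{1-\ve}$, the matrix $P_A$ has
$o(\log n)$ eigenvalues above $\rho_d+\ve$. Then the family exhibits cutoff
at time $h_d^{-1}\log n$.
\end{cor}
\begin{proof}
Fix a small $\ve$ and repeat the proof of Theorem~\ref{quant} for $\mu$ with
the following choices. Take $s=O(\ve\log n)$ with $\rho_G^s\le n^{-\ve}$, and
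put $A_0:=\{\phi^*>8n^{-\ve/2}\}$ and $R:=\lfloor(1-\ve)\log_qn\rfloor-3$.
Then $|A|\le n^{1-\ve}/2$, and Theorem~\ref{exit} with $\theta=\rho_d+\ve$
gives $\IE(\tau_A-\tau_0)=O(\ve\log n)$. Hence
$\|\mu^t-\pi\|_{\tv}\le O(\sqrt\ve)+o(1)$ at some time
$t=(1+O(\sqrt\ve))h_d^{-1}\log n$. Let $\ve\to0$ and use (\ref{eq:lower}).
\end{proof}

\section{Proof of Theorem~\ref{sharp}}
Like the examples of Lubetzky and Sly (\cite{ls}), our graph offers the walk
a fast route and a slow one. The difficulty is to build the slow route with
very few large eigenvalues. We then attach both routes to a large expander at
distant points, in the manner of \cite{ags}.

Write $\sA_Y$ for the unnormalized adjacency matrix of a graph $Y$. Hall,
Puder and Sawin (\cite{hps}, extending \cite{mss}) proved that every finite
connected loopless graph has coverings of every degree whose new eigenvalues
are at most the spectral radius of its universal cover. Applying this to each
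component, we see that every finite simple graph of maximal degree at most
$d$ has a $q$-fold covering on which $\ip{\sA f,f}\le2\sqrt q\,\|f\|_2^2$
whenever $f$ sums to zero on each fiber. We call such a covering \emph{good}.

We need two more standard facts about graphs of maximal degree at most $d$.
First, $\|\sA\|\le2\sqrt q$ if each component has at most one cycle. Indeed,
orient the edges so that all outdegrees are at most $1$, and sum
$2|f(y)f(z)|\le\sqrt qf(y)^2+f(z)^2/\sqrt q$ over the edges $y\to z$. Second,
for any function $\vartheta$, the vectors $f_1:=f\cos\vartheta$ and
$f_2:=f\sin\vartheta$ satisfy
\begin{equation}\label{eq:ims}
\ip{\sA f,f}-\sum_{i=1,2}\ip{\sA f_i,f_i}
=\sum_{\text{edges }yz}2f(y)f(z)\bigl(1-\cos(\vartheta(y)-\vartheta(z))\bigr).
\end{equation}

We may assume $\ve<1-\rho_d$. Fix a large integer $w$, and then a much larger
integer $W>2w$. Let $N\to\infty$ and $L:=2NW$. We construct rooted graphs
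$Y_0,\ldots,Y_L$ whose vertices have integer \emph{heights}. The graph $Y_0$
is a single vertex of height $0$. To obtain $Y_k$, take a good covering of
$Y_{k-1}$, with the inherited heights, and join a new root of height $k$ to
the $q$ lifts of the old root.

When $k$ is one of the $N$ multiples of $W$ in $(L/2,L]$, we follow this step
by a \emph{switch}. At that moment the set $U$ of vertices of height greater
than $k-W$ spans a complete $q$-ary tree. Choose edges $xx'$ and $yy'$ such
that $x,x',y,y'$ have heights
\[
k-w+1,\quad k-w,\quad k-w,\quad k-w-1,
\]
and $y$ is not adjacent to $x$. Replace them by $xy$ and $x'y'$. Now $y$ has
two upper neighbors and $x'$ has none. The set $U$ spans two components: one
contains the root and a single cycle, and the other is a tree containing $x'$.

The graph $Y:=Y_L$ is simple and bipartite. Its root has degree $q$, its
$q^L$ vertices of height $0$ are leaves, and all other vertices have degree
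$d$. For each $k$, its vertices of height at most $k$ span a covering of
$Y_k$. Let $Y^*$ be the complete $q$-ary tree of height $L$, which is what the
construction gives without switches. Let $F$ consist of $Y$, $Y^*$ and an
edge between their roots.

\begin{lem}\label{horn}
If $w$ is large enough, then $\|\sA_F\|\le2\sqrt q+\ve$, and at most $N$
eigenvalues of $\sA_F$ exceed $2\sqrt q$.
\end{lem}
\begin{proof}
For a graph $V$ with root $o$, put
\[
Q_V(f):=2\sqrt q\,\|f\|_2^2-\ip{\sA_Vf,f}-\sqrt qf(o)^2.
\]
Let $(V',o')$ be obtained from $(V,o)$ by one covering step. For $f$ on $V'$,
let $\bar f$ be the function on $V$ given by $q^{-1/2}$ times the fiber sums
of $f$. The edges at $o'$ contribute
$2\sqrt qf(o')\bar f(o)\le\sqrt q(f(o')^2+\bar f(o)^2)$ to
$\ip{\sA_{V'}f,f}$. Since the covering is good, it follows that
\begin{equation}\label{eq:step}
Q_{V'}(f)\geq Q_V(\bar f).
\end{equation}
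So a covering step does not increase the number of negative eigenvalues of
$Q$. A switch subtracts $2(f(x)-f(y'))(f(y)-f(x'))$ from $Q$, and increases
this number by at most one. As $Q_{Y_0}\geq0$, we conclude that
$Q_{Y^*}\geq0$ and that $Q_Y$ has at most $N$ negative eigenvalues.

We claim that $Q_{Y_k}(f)\geq-\ve\|f\|_2^2$ for all $k$. Covering steps
preserve this by (\ref{eq:step}). Consider a switch at step $k$, and let $V$
be the graph just before it. Applying (\ref{eq:step}) $W$ times and using
the claim for $Y_{k-W}$ gives the stronger bound
$Q_V(f)\geq-\ve\|f1_{V\setminus U}\|_2^2$. Let $\vartheta$ be a
$(C/w)$-Lipschitz function of the height which equals $\pi/2$ at the three
heights involved in the switch, and vanishes at height $k$ and at heights at
most $k-2w$. Then $Q_{Y_k}(f\cos\vartheta)=Q_V(f\cos\vartheta)$. Moreover
$Q_{Y_k}(f\sin\vartheta)\geq0$, because $f\sin\vartheta$ vanishes at the root
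and is supported in $U$, which spans only one cycle. By (\ref{eq:ims}),
\[
Q_{Y_k}(f)\geq-\ve\|f1_{V\setminus U}\|_2^2-Cw^{-2}\|f1_U\|_2^2.
\]
This proves the claim when $Cw^{-2}\le\ve$.

The form of $2\sqrt q-\sA_F$ dominates $Q_Y\oplus Q_{Y^*}$. Since $F$ is
bipartite, both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $Z$ be a random $d$-regular graph with $2q^{L+\lfloor\sqrt L\rfloor}$
vertices. With high probability $\rho_Z\le\rho_d+o(1)$, by Friedman's theorem
(\cite{friedman}), and for any fixed radius almost all balls in $Z$ are trees.
So if $r\to\infty$ slowly enough, we can fix such a $Z$ and greedily choose
$q^L$ edges whose $(r+1)$-neighborhoods are disjoint and span trees. Delete
these edges and identify their ends with the $2q^L$ leaves of $F$. The result
is a simple $d$-regular graph $G$ with
\[
n\asymp q^{L+\sqrt L},\qquad h_d^{-1}\log n=(1+o(1))L/v.
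\]

We first prove (1). Give a vertex of $Z$ the height $-j$ if it has distance
$j$ from the set of leaves. The vertices with heights in $[-r,r]$ span a
forest. Apply (\ref{eq:ims}) with $\vartheta=\frac\pi2\min\{1,|j|/r\}$ at
height $j$, and split $f\sin\vartheta=f_++f_-$ according to the sign of the
height. Then $\|f\|_2^2=\|f_1\|_2^2+\|f_+\|_2^2+\|f_-\|_2^2$ and
\[
\ip{\sA_Gf,f}=\ip{\sA_Gf_1,f_1}+\ip{\sA_Ff_+,f_+}+\ip{\sA_Zf_-,f_-}
+O(r^{-2})\|f\|_2^2,
\]
where $f_1$ is supported in the forest. By Lemma~\ref{horn} and the min-max
principle, $\sA_G$ has at most $N+1$ eigenvalues above $2\sqrt q+o(1)$ and at
most $N$ below $-2\sqrt q-o(1)$. For the same reason, all its eigenvalues but
the largest have modulus at most $2\sqrt q+\ve+o(1)$. In particular $G$ is
connected and not bipartite. Since $2N=L/W$, this proves (1) for large $W$
and $N$.

For (2), start at the root of $Y$, and let $\tau$ be the hitting time of
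height $0$. With probability at least $1/(2d)$, the first step goes to $Y^*$
and the walk then stays in $Y^*$ until time $\tau$. Given this event, $X^\tau$
is uniform on the $q^L$ leaves of $Y^*$ and independent of $\tau$, and
$\tau=(1+o(1))L/v$ with high probability. From this uniform distribution, $s$
more steps bring the $\ell_1$ distance to $\pi$ below
$(n/q^L)^{1/2}\rho_G^s$, which tends to $0$ for some $s=o(L)$. Together with
(\ref{eq:lower}), this gives the assertion on $T^{\mix}(1-\alpha)$ for every
$\alpha<1/(2d)$.

To study the slow route, we first control upward movements. Call a lift of a
vertex $y$ of a switch \emph{slow}, and a lift of a vertex $x'$ \emph{fast}.
At heights $1,\ldots,L-1$, a slow vertex has two upper neighbors, a fast
vertex has none, and every other vertex has one. Define $\delta_0:=1$ and
$\delta_j:=2\delta_{j-1}$, except that $\delta_j:=\delta_{j-1}/2$ at the
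heights containing slow vertices. Put $\Phi(j):=\sum_{i<j}\delta_i$. Then
$\Phi$ of the height is a supermartingale up to time $\tau$, and
$\Phi(j+s)\geq2^{s/2-2}\Phi(j)$ because $W\geq4$. Hence, from any vertex of
positive height,
\begin{equation}\label{eq:climb}
\IP(\text{the height exceeds its initial value by $s$ before }\tau)\le2^{2-s/2}.
\end{equation}
Thus, with probability at least $d^{-6}/2$, the walk descends six steps (or
reaches height $0$) and does not return to its initial height before $\tau$.
It follows that the expected time spent at any given height before $\tau$ is
at most $C$. With (\ref{eq:climb}), this shows that $\IE\tau\le Cj$ from any
vertex of height $j\geq1$. By the Markov property, $\IE\tau^2\le CL^2$.

The height has drift $-v+2/d$ at slow vertices, $-v-2/d$ at fast ones, and
$-v$ at all other vertices of heights $1,\ldots,L-1$. Let $N_{\mathrm s}$ and
$N_{\mathrm f}$ count the visits to slow and fast vertices before $\tau$.
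Optional stopping gives, for our starting point,
\begin{equation}\label{eq:drift}
v\,\IE\tau\geq L+\tfrac2d(\IE N_{\mathrm s}-\IE N_{\mathrm f})-C.
\end{equation}
Consider the switch made at step $k$. The walk stays in $Y$ until $\tau$ with
probability at least $c$. So with probability at least $c$, its first visit
to height $k$ is at a lift of the root of $Y_k$. From there, the next $w$
steps lead to a slow vertex of this switch with probability at least
$d^{-w}$. On the other hand, $x'$ is not connected to the root inside $U$. To
reach a fast vertex of this switch, the walk must therefore first visit
height $k-W$ and then climb $W-w$ steps. By (\ref{eq:climb}),
\[
\IE N_{\mathrm s}-\IE N_{\mathrm f}\geq N\bigl(cd^{-w}-C2^{-(W-w)/2}\bigr).
\]
We choose $W$ so large that the bracket is positive. Then (\ref{eq:drift})
gives $\IE\tau\geq(1+4\eta)L/v$ for some $\eta>0$ and all large $N$.

Since $\IE\tau^2\le CL^2$, the Cauchy--Schwarz inequality yields
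$\IP(\tau>(1+3\eta)L/v)\geq c\eta^2$. Put $t:=\lfloor(1+2\eta)L/v\rfloor$.
From a positive height at most $\sqrt L$, the expected remaining time until
$\tau$ is at most $C\sqrt L$. Hence $X^t$ has height greater than $\sqrt L$
with probability at least $c\eta^2-o(1)$. These vertices have $\pi$-measure
$o(1)$, so $T^{\mix}(\alpha)>t\geq(1+\eta)h_d^{-1}\log n$ for small $\alpha$
and large $N$. This proves (2).
\end{proof}

\begin{remark}
Corollary~\ref{small} includes the case of transitive expanders with
$n^{o(1)}$ exceptional eigenvalues. Indeed, on a transitive graph a spectral
projection of rank $k$ has constant diagonal $k/n$, so its compression to
$\ell_2A$ has norm at most $k|A|/n$. We do not settle the conjecture that
every transitive expander family exhibits cutoff. The graphs in
Theorem~\ref{sharp} have no bearing on it, since their slow route occupies a
vanishing fraction of the vertices.
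\end{remark}

\end{document}
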